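\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Continuum limit of the SSH dynamics]{Continuum limit of the Su--Schrieffer--Heeger dynamics in the energy space}
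\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the time-dependent Takayama--Lin-Liu--Maki (TLM) model of polyacetylene from the Su--Schrieffer--Heeger (SSH) chain, in which classical ions interact with a half-filled Fermi sea. The limit couples a Dirac sea to a scalar field and requires a logarithmic renormalization. We prove that it is globally well-posed for all pure states of finite energy, including kinks, without an ultraviolet cutoff. Every such state is a limit of lattice states, and the lattice solutions converge in the energy norm on every bounded time interval as the spacing $h$ tends to zero. We also obtain an explicit error bound, which grows at most exponentially in time. The proof writes the renormalized energy as a sum of squares and combines it with a logarithmic product estimate and the transversality of right- and left-moving electrons.
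\end{abstract}

\maketitle

\section{Introduction}

In 1979, Su, Schrieffer, and Heeger~\cite{SSH} proposed a model of polyacetylene in which electrons hop along a chain of ions, with amplitudes that depend on the bond lengths. At half filling, the chain lowers its energy by alternating long and short bonds. There are two such patterns, and the kinks between them carry unusual combinations of charge and spin. Simulations by Su and Schrieffer~\cite{SS} showed that an electron--hole pair quickly turns into a pair of moving kinks. Takayama, Lin-Liu, and Maki~\cite{TLM} formally replaced the chain by a Dirac field with a self-consistent mass; see also Brazovskii~\cite{Br}. Much of the theory of conducting polymers is built on this continuum model~\cite{HKSS}.

We study the infinite chain with classical ions. Let $y_n$ be the displacement of the $n$-th ion. The electrons are described by an orthogonal projection $\gamma$ on $\ell^2(\Z;\C^\nu)$, where $\nu$ is the number of spin states. The formal energy is
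\begin{equation}\label{eq:SSH-energy}
\sum_{n\in\Z}\Big\{\frac m2\dot y_n^2+\frac{k_s}2(y_{n+1}-y_n)^2\Big\}+\operatorname{trace}(H\gamma),
\end{equation}
where
\[
(Hu)_n=-w_nu_{n+1}-w_{n-1}u_{n-1},\qquad w_n=w-a(y_{n+1}-y_n),
\]
and $m,k_s,w,a>0$. The ions obey Newton's law for \eqref{eq:SSH-energy}, and $i\pa_t\gamma=[H,\gamma]$.

Our goal is to justify the TLM model as the continuum limit of this evolution. The rigorous theory of the chain has concentrated on equilibria. Kennedy and Lieb~\cite{KeL} proved dimerization of the ground state; see also~\cite{LN}. Lattice kinks were constructed in~\cite{GS}, and their exponential decay was proved by Gontier, Kouand\'e, and S\'er\'e~\cite{GKS}. These last authors pointed out that no rigorous result related the discrete and the continuum model. We establish such a relation for the full dynamics.

\subsection{Rescaled SSH system}
For $h>0$, set
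\[
\kappa_h=\frac1\pi\int_0^{\pi/2}\frac{\cos^2\vartheta\,d\vartheta}{(\sin^2\vartheta+h^2\cos^2\vartheta)^{1/2}}=\frac1\pi\log\frac1h+O(1)\qquad(h\to0).
\]
The gap equation $\kappa_h=k_sw/(2\nu a^2)$ determines a unique $h$, which is small at weak coupling. We choose the unit of energy so that $w=1/(2h)$, place the ions on $h\Z$, and put
\[
w_n=\frac1{2h}+\frac{(-1)^n}2\vp_n,\qquad v_n=4a(-1)^n\dot y_n,\qquad\mu=\frac m{16\nu ha^2}.
\]
The dimerization $\vp_n$ is attached to the point $(n+\frac12)h$. After the substitution $u_n\mapsto i^nu_n$, the Hamiltonian becomes $H_h(\vp)=D_h+V_h(\vp)$, with
\[
(D_hu)_n=\frac{u_{n+1}-u_{n-1}}{2ih},\qquad(V_h(\vp)u)_n=\frac{(-1)^n}{2i}(\vp_nu_{n+1}+\vp_{n-1}u_{n-1}).
\]
From now on, traces and Hilbert--Schmidt norms are normalized by dividing the spin trace by $\nu$. Define the density $\rho_h[A]$ by $\Tr(V_h(\chi)A)=h\sum_n\chi_n\rho_h[A]_n$. Let $\alpha_h$ be the average of the two values at distance $h/2$; its symbol is $\cos(hk/2)$. The equations of motion read
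\begin{equation}\label{eq:SSH}
i\pa_t\gamma=[H_h(\vp),\gamma],\qquad\pa_t\vp=\alpha_hv,\qquad\mu\pa_tv=-\alpha_h\big(\kappa_h\vp+\rho_h[\gamma]\big).
\end{equation}
The two ground states have $\vp=\pm1$. We let $h\to0$ with $\mu>0$ fixed. Both terms in the last bracket then diverge.

The continuum Hamiltonian acts on $L^2(\R;\C^2\otimes\C^\nu)$ and is given by
\[
H_0(\vp)=D_0+V_0(\vp),\qquad D_0=-i\sigma_3\pa_x,\qquad V_0(\vp)=-\vp\sigma_2,
\]
where $\sigma_j$ are the Pauli matrices. Its density is $\rho_0[A](x)=-\tr\sigma_2A(x,x)$. With $\Pi_N$ the projection onto momenta of modulus at most $N$, the TLM equations are
\begin{equation}\label{eq:TLM}
i\pa_t\gamma=[H_0(\vp),\gamma],\qquad\mu\pa_t^2\vp=-\lim_{N\to\infty}\Big(\frac{\operatorname{arsinh}N}\pi\,\vp+\rho_0[\Pi_N\gamma\Pi_N]\Big).
\end{equation}

\subsection{Basic notation}
We use the same formulas for $h>0$ and $h=0$, and we omit the index $h$ when it is fixed.

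\subsubsection{Momentum space}
Let $\M_0=\R\times\{\pm\}$. For $h>0$, let $\M_h=\R/(\frac{2\pi}h\Z)$, identified with $[-\frac\pi{2h},\frac\pi{2h})\times\{\pm\}$ through $(r,+)\mapsto r$ and $(r,-)\mapsto r+\frac\pi h$. Thus $|r|$ denotes the distance to the Fermi points $0$ and $\pi/h$. We write $r^*$ for $r$ with its sign label reversed. The inclusion $\M_h\subset\M_0$ embeds the lattice Hilbert space isometrically in the continuum one, and lattice operators are extended by zero. Scalar lattice fields are identified with their band-limited interpolants, whose spectrum lies in $I_h=[-\frac\pi h,\frac\pi h]$. We set $I_0=\R$.

Put
\[
\ve(r)=\frac{\sin hr}h,\quad c(r)=\cos hr\quad(h>0),\qquad\ve(r,\pm)=\pm r,\quad c(r,\pm)=\pm1\quad(h=0).
\]
Then $D$ is multiplication by $\ve$, and $E:=|H(1)|$ is multiplication by
\[
E=(\ve^2+c^2)^{1/2}=(1+(1-h^2)\ve^2)^{1/2}\sim\la r\ra .
\]

\subsubsection{Renormalized variables}
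For an operator $A$, let $KA$ be the solution of $E(KA)+(KA)E=-A$. Thus $KD=-D/(2E)$ and
\begin{equation}\label{eq:K}
KV(\vp)=-\int_0^\infty e^{-sE}V(\vp)e^{-sE}\,ds .
\end{equation}
We measure the electronic state by
\[
R:=\gamma-\tfrac12-KH(\vp),\qquad\|R\|_X:=\|E^{1/2}R\|_{\HS}.
\]
In the ground states, $R=0$. Let $L_h$ be the Fourier multiplier
\begin{equation}\label{eq:L}
L_h(k)=\frac1{2\pi}\int_{\M_h}c(r)^2\Big(\frac1{2E(r)}-\frac1{E(r+\frac k2)+E(r-\frac k2)}\Big)dr .
\end{equation}
We shall see that $L_h(k)\sim\log(1+k^2)$ for small $h$. Accordingly, put
\[
[\vp]^2=\int\log(1+k^2)|\hat\vp(k)|^2dk,\qquad\|\chi\|_{\log}=\|\chi\|_2+[\chi].
\]
The seminorm $[\,\cdot\,]$ vanishes on constants.

\begin{definition}[Finite-energy states]
A \emph{state} is a triple $U=(\vp,v,\gamma)$ with the following properties. The fields $\vp\in L^2+L^\infty$ and $v\in L^2$ are real, with spectrum in $I_h$. The operator $\gamma$ is an orthogonal projection. Finally, $[\vp]+\|R\|_X<\infty$. The energy of $U$ is
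\begin{equation}\label{eq:energy}
\cE_h(U)=\frac\mu2\|v\|_2^2+\frac12\la\vp,L_h\vp\ra+\|R\|_X^2 .
\end{equation}
\end{definition}

In Section~\ref{sec:derivation}, we rewrite both \eqref{eq:SSH} and \eqref{eq:TLM} as
\begin{equation}\label{eq:system}
i\pa_t\gamma=[H(\vp),\gamma],\qquad\pa_t\vp=\alpha v,\qquad\mu\pa_tv=-\alpha\big(L\vp+\rho[R]\big).
\end{equation}
Here $\alpha_0=1$, and $\rho_0[R]$ means $\lim_N\rho_0[\Pi_NR\Pi_N]$ in space-time distributions. A \emph{solution} is a curve of states with locally bounded energy that satisfies \eqref{eq:system} in distributions, and for which $(\vp-\vp(0),v,R)$ is continuous in $L^2\times L^2\times\HS$. The first equation is tested on vectors with bounded momenta. The limit defining $\rho_0[R]$ turns out to exist automatically.

\begin{remark}
(i) The functional \eqref{eq:energy} is the SSH energy above the ground state. To see this, let $\chi=\vp-1$ be summable and let $Q=\gamma-\mathbf 1_{H(1)<0}$ be of trace class. Since $\gamma$ is a projection, $\Tr H(1)Q=\Tr EQ^2$, as in~\cite{BBHS}. Completing the square in $\Tr EQ^2+\Tr V(\chi)Q$ gives \eqref{eq:energy}. The only remaining term is a multiple of the total elongation, which is the work of a constant tension.

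(ii) The states include kinks. Lemma~\ref{lem:recovery} shows that every real $\vp\in L^2+L^\infty$ with $[\vp]<\infty$ and $\vp^2-1\in L^2$ near frequency zero, in the sense stated there, belongs to a state. An example is $\vp=\tanh x$.
\end{remark}

\subsection{Main result: TLM limit of the SSH system}
We first state the result for the limiting equation.

\begin{theorem}[Global well-posedness of the TLM system]\label{thm:TLM}
For every state at $h=0$, the system \eqref{eq:system} has a unique global solution. Its energy is conserved, and $(\vp-\vp(0),v,R)$ is continuous in time for the norms $\|\cdot\|_{\log}$, $\|\cdot\|_2$, and $\|\cdot\|_X$.
\end{theorem}

For two states, possibly with different values of $h$, set
\[
d(U,U')=\|\vp-\vp'\|_{\log}+\|v-v'\|_2+\|R-R'\|_{\HS}.
\]
The energy distance $d_X$ is defined in the same way, with $\|E_0^{1/2}(R-R')\|_{\HS}$ as the last term. With $P_{>M}$ the sharp projection onto $|k|>M$, put
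\[
\tau_M(U)=[P_{>M}\vp]+\|P_{>M}v\|_2 .
\]
For every state, $\tau_M(U)\to0$ as $M\to\infty$.

\begin{theorem}[Continuum limit of the SSH system]\label{thm:limit}
There is $h_0>0$ such that, for $0<h\le h_0$, every lattice state generates a unique global solution $U_h$ with conserved energy. Let $U$ be a solution at $h=0$.
\begin{enumerate}
\item (Error bound) If both energies are at most $\cE_*$, then, for all $t\in\R$,
\begin{equation}\label{eq:main}
d(U_h(t),U(t))\le K_0e^{K_0|t|}\Big(d(U_h(0),U(0))+\tau_{h^{-1/4}}(U(0))+h^{1/16}\Big),
\end{equation}
where $K_0$ depends only on $\mu$, $\nu$, and $\cE_*$.
\item (Convergence in energy) There are lattice states with $d_X(U_h(0),U(0))\to0$ as $h\to0$. For every such family and every $t_*>0$,
\[
\lim_{h\to0}\sup_{|t|\le t_*}d_X(U_h(t),U(t))=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Logarithmic times]
Suppose that $\tau_M(U(0))\ls M^{-s}$ with $0<s\le\frac14$, and that the initial distance is $O(h^{s/4})$. Then the error is $O(h^{s/4}e^{K_0|t|})$. It tends to zero for $|t|\le c_0\log(1/h)$ if $c_0<s/(4K_0)$. For example, this applies to a ground state whose ions are given a velocity $v\in H^s$. No regularity beyond finite energy is required of the electrons. We do not claim that the exponents are optimal.
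\end{remark}

\begin{remark}[Comparison with previous results]
Global dynamics of a Dirac sea in three dimensions was constructed by Hainzl, Lewin, and Sparber~\cite{HLS}. Sabin~\cite{Sa} coupled the sea to a wave equation, and Morellini~\cite{Mo} coupled it to classical nuclei. These works keep an ultraviolet cutoff. The Dirac--Klein--Gordon results of~\cite{Bo,LLRS} have no cutoff, but they have no sea either. To our knowledge, neither the well-posedness of \eqref{eq:TLM} nor its derivation from \eqref{eq:SSH} was known, even for smooth data and short times.

The specific question in~\cite{GKS} concerns critical points. Theorem~\ref{thm:limit} shows that each stationary TLM state of finite energy is followed by lattice solutions on time intervals whose length tends to infinity. It does not produce exact lattice equilibria.
\end{remark}

\subsection{Proof strategy and new ideas}
The first difficulty is that \eqref{eq:SSH-energy} is a difference of divergent quantities. The variable $R$ removes the divergence and turns the energy into the sum of squares \eqref{eq:energy}, in every topological sector. The energy controls half a derivative of $R$, but only a logarithm of a derivative of $\vp$. These two amounts match exactly, in that $V(\vp)R$ is Hilbert--Schmidt uniformly in $h$.

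The second difficulty is that the density of $R$ is not defined at a fixed time in the energy space. However, it involves only the part of $R$ that couples right- and left-moving electrons. That part oscillates rapidly at large momenta, so an integration by parts in time controls the density. The same argument shows that little energy is transferred to high frequencies of $(\vp,v)$.

Finally, the lattice group velocity vanishes at the band edges, so the transport estimates of the Dirac flow are not uniform in $h$. We use them only for a frequency-localized continuum system, which both flows solve approximately. Comparison through a frequency-localized equation, iterated with the help of the conserved energy, is used for the KdV limit of the Fermi--Pasta--Ulam--Tsingou chain by Hong and Jang~\cite{HJ}; see also~\cite{HY,KoL}. Here a single comparison estimate gives existence, uniqueness, and convergence.

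\subsection{Organization of the paper}
Section~\ref{sec:prelim} derives the renormalized system, and Section~\ref{sec:bilinear} contains the bilinear estimates. Uniform bounds are proved in Section~\ref{sec:uniform}. Section~\ref{sec:recovery} constructs lattice initial data, and Section~\ref{sec:approx} proves the two theorems. The symbol estimates are verified in the appendix.

\subsection{Notation}
We fix a small $h_0\le4^{-4}$ and take $0\le h\le h_0$. Implicit constants may depend on $\mu$ and $\nu$, but not on $h$ or on the frequency cutoffs. We split $\vp=\vp^\flat+\vp^\sharp$, where $\vp^\flat$ is a smooth frequency truncation to $|k|\le2$ that leaves $|k|\le1$ unchanged. Set
\[
\|\vp\|_*=\|\vp^\flat\|_\infty+[\vp].
\]
Then $\|\pa_x\vp^\flat\|_2+\|\vp^\sharp\|_{\log}\ls[\vp]$ and $\|\chi\|_*\ls\|\chi\|_{\log}$. We write $\{A,B\}=AB+BA$.

\section{Preliminaries}\label{sec:prelim}

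\subsection{Kernels and symbols}
Operators are represented by their momentum kernels $A(p,q)$, with respect to the measure $dq/2\pi$. For $k\in I_h$ and $r\in\M_h$, set
\[
q=r-\tfrac k2,\qquad p=(r+\tfrac k2)^*,\qquad A[k,r]=A(p,q).
\]
These coordinates preserve measure. They cover all pairs $(p,q)$ if $h>0$, and the pairs with opposite labels if $h=0$. Direct computation gives
\begin{equation}\label{eq:kernel}
V(\vp)[k,r]=-ic(r)\hat\vp(k),\qquad\widehat{\rho[A]}(k)=\frac i{2\pi}\int_{\M_h}c(r)\tr A[k,r]\,dr .
\end{equation}
The map $K$ multiplies kernels by $-(E_p+E_q)^{-1}$, where $E_p=E(p)$. For $\lambda=\ve(p)$ and $\lambda'=\ve(q)$, we have
\begin{equation}\label{eq:resonance}
\lambda-\lambda'=-2\alpha(k)\ve(r),\qquad|\lambda+\lambda'|\sim|c(r)||k|.
\end{equation}
Let $f=-\ve/(2E)$ be the symbol of $KD$. Define
\[
\theta=\frac{f(p)-f(q)}{\lambda-\lambda'}+\frac1{E_p+E_q},\qquad b(k)=\frac1{2\pi}\int_{\M_h}c(r)^2\theta\,dr,\qquad\widetilde L=L+b .
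\]

\begin{lemma}[Symbol estimates]\label{lem:symbols}
The following hold if $h_0$ is small enough.
\begin{enumerate}
\item[(i)] $|c(r)|(E_p+E_q)^{-1}\ls(\la r\ra+|k|)^{-1}$.
\item[(ii)] $\theta\ge0$, and
\[
\theta+\frac{|f(p)+f(q)|}{E_p+E_q}\ls\frac{|c(r)||k|}{(E_p+E_q)^2}.
\]
In particular, $0\le b(k)\ls\min\{|k|,1\}$.
\item[(iii)] $L_h(k)\sim\log(1+k^2)$ on $I_h$, and $L_h\to L_0$ pointwise.
\item[(iv)] Let $1\le\Lambda\le1/(4h)$. On momenta of modulus at most $2\Lambda$, the symbols $\ve$, $c$, $E$, $E'$, and $\theta/k$ differ from their values at $h=0$ by $O(h^2\Lambda^3)$. Moreover,
\[
|\widetilde L_h(k)-\widetilde L_0(k)|\ls|k|(\Lambda^{-1}+h^2\Lambda^4),\qquad|k|\le\Lambda .
\]
\end{enumerate}
\end{lemma}

The proof is given in the appendix.

\subsection{Derivation of the renormalized system}\label{sec:derivation}
Let $h>0$. The operator $\frac12+KD$ commutes with translations. Its density is therefore a multiple of $(-1)^n$, which $\alpha$ annihilates. By \eqref{eq:kernel}, $\rho[KV(\vp)]=-B\vp$, where
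\begin{equation}\label{eq:B}
B(k)=\frac1{2\pi}\int_{\M_h}\frac{c(r)^2}{E_p+E_q}\,dr .
\end{equation}
Since $B(0)=\kappa_h$, we have $L=\kappa_h-B$. Hence \eqref{eq:SSH} is equivalent to \eqref{eq:system}.

At $h=0$, the same calculation with the cutoff $\Pi_N$ restricts \eqref{eq:B} to $|r|\le N-|k|/2$. The resulting symbol $B^N$ satisfies $B^N(0)=\pi^{-1}\operatorname{arsinh}N$ and $B^N(0)-B^N\to L_0$. Thus \eqref{eq:system} is the precise meaning of \eqref{eq:TLM}.

A second change of variables is convenient for the evolution. Let $T(\vp)$ have the kernel $\theta V(\vp)$, and put
\[
\widetilde KV(\vp)=KV(\vp)+T(\vp),\qquad W=R-T(\vp),\qquad\cN(\vp)=[V(\vp),\widetilde KV(\vp)].
\]
By the definition of $\theta$, we have $[D,\widetilde KV]=[KD,V]$. Consequently,
\[
[H(\vp),KD+\widetilde KV(\vp)]=\cN(\vp).
\]
Also, $\rho[T(\vp)]=b\vp$. Since $\gamma=\frac12+KD+\widetilde KV(\vp)+W$, the system \eqref{eq:system} is equivalent to
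\begin{equation}\label{eq:W}
\left\{\begin{aligned}
\pa_t\vp&=\alpha v,\\
\mu\pa_tv&=-\alpha\big(\widetilde L\vp+\rho[W]\big),\\
i\pa_tW&=[D,W]+F,
\end{aligned}\right.
\qquad F=[V(\vp),W]+\cN(\vp)-i\widetilde KV(\alpha v).
\end{equation}
When $h=0$, these operator identities are understood as forms on vectors with bounded momenta.

\section{Bilinear estimates}\label{sec:bilinear}

\begin{lemma}[Product estimates]\label{lem:product}
For real $\vp$ and $\chi$, uniformly in $h$,
\begin{gather}
\|V(\vp)E^{-1/2}\|_{\op}\ls\|\vp\|_*,\label{eq:prod1}\\
\|KV(\chi)\|_{\HS}+\|\widetilde KV(\chi)\|_{\HS}\ls\|\chi\|_2,\qquad\|T(\vp)\|_X\ls[\vp],\label{eq:prod2}\\
\|\cN(\vp)\|_{\HS}\ls\|\vp\|_*^2,\qquad\|\cN(\vp+\chi)-\cN(\vp)\|_{\HS}\ls(\|\vp\|_*+\|\chi\|_*)\|\chi\|_{\log}.\label{eq:prod3}
\end{gather}
In particular, $\|[V(\vp),A]\|_{\HS}\ls\|\vp\|_*\|A\|_X$ for self-adjoint $A$.
\end{lemma}

\begin{proof}
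Clearly $\|V(\vp^\flat)\|_{\op}\le\|\vp^\flat\|_\infty$. For $\chi=\vp^\sharp$, the kernel of $V(\chi)E^{-1/2}$ is bounded by $C|\hat\chi(k)|\la q\ra^{-1/2}$. The part with $|q|\le2|k|$ has squared Hilbert--Schmidt norm at most
\[
C\int\log(2+|k|)|\hat\chi(k)|^2dk .
\]
On the remaining part, $|p|\sim|q|$. Its row and column integrals are bounded by
\[
C\sup_{N\ge1}N^{-1/2}\int_{|k|\le N}|\hat\chi(k)|\,dk\ls\|\chi\|_2 .
\]
Schur's test now proves \eqref{eq:prod1}.

By Lemma~\ref{lem:symbols}, the kernels of $KV(\chi)$ and $\widetilde KV(\chi)$ are bounded by $C|\hat\chi(k)|(\la r\ra+|k|)^{-1}$. The same lemma gives
\[
(E_p+E_q)c^2\theta^2\ls k^2(\la r\ra+|k|)^{-3}.
\]
Integration in $r$ proves \eqref{eq:prod2}.

In \eqref{eq:prod3}, the terms containing $T$ are controlled by \eqref{eq:prod1} and \eqref{eq:prod2}. For the others, we first show that
\begin{equation}\label{eq:mixed}
\|V(\chi)KV(\vp)\|_{\HS}+\|V(\vp)KV(\chi)\|_{\HS}\ls\|\chi\|_2\|\vp\|_* .
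\end{equation}
If $\chi_1,\chi_2\in L^2$, Young's inequality in $p$ and Hilbert's inequality give
\[
\|V(\chi_1)KV(\chi_2)\|_{\HS}\ls\|\chi_1\|_2\Big\|\int\frac{|\hat\chi_2(k)|}{\la q\ra+|k|}\,dk\Big\|_{L^2_q}\ls\|\chi_1\|_2\|\chi_2\|_2 .
\]
This covers $\vp^\sharp$. For $\vp^\flat$, the second term in \eqref{eq:mixed} is bounded by \eqref{eq:prod2}. The first is bounded using \eqref{eq:K} and
\[
\|V(\chi)e^{-sE}\|_{\HS}\ls s^{-1/2}e^{-s/2}\|\chi\|_2 .
\]

Only the term in which both factors are $\vp^\flat$ remains. For $V=V(\psi)$ with $\psi$ bounded and $\pa_x\psi\in L^2$, we have
\begin{equation}\label{eq:comm}
[V,KV]=-\int_0^\infty\Big([V,e^{-sE}]Ve^{-sE}+e^{-sE}V[V,e^{-sE}]\Big)ds .
\end{equation}
Since $|E_p-E_q|\le|k|$, the kernel formula gives
\[
\|[V,e^{-sE}]\|_{\HS}\ls s^{1/2}e^{-s/2}\|\pa_x\psi\|_2 .
\]
Taking $\psi=\vp^\flat$ completes the proof.
\end{proof}

The next estimate is used only in the continuum. It is the kernel version of the classical one-dimensional null-form estimate; compare~\cite{Bo}.

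\begin{lemma}[Transport estimates]\label{lem:transport}
Let $i\pa_tZ=[D_0,Z]+G$ on $J=[t_0,t_1]$, and let $Z(t,x,y)$ be the position kernel. Then
\[
\|Z\|_{L^\infty_xL^2_{t,y}}+\|\rho_0[Z]\|_{L^2_{t,x}}\ls\|Z(t_0)\|_{\HS}+\|G\|_{L^1(J;\HS)} .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to take $G=0$ and $t_0=0$. For $j,l\in\{\pm1\}$, the components satisfy
\[
Z_{jl}(t,x,y)=Z_{jl}(0,x-jt,y-lt).
\]
A change of variables bounds the first norm. The density involves only $l=-j$ and $y=x$. The map $(t,x)\mapsto(x-t,x+t)$ has Jacobian $2$, which bounds the second norm.
\end{proof}

\section{Uniform bounds and high-frequency estimates}\label{sec:uniform}

\subsection{Global lattice solutions}

\begin{proposition}\label{prop:lattice}
For $h>0$, every state generates a unique global solution, and $\cE_h$ is conserved.
\end{proposition}

\begin{proof}
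For fixed $h$, Lemma~\ref{lem:product} shows that \eqref{eq:W} is a polynomial differential equation for $(\vp-\vp(0),v,W)$ in $L^2\times L^2\times\HS$. It has a unique local solution. The operator $\gamma$ evolves by unitary conjugation and so remains a projection.

Put $S=\gamma-\frac12$ and $A=\{E,R\}$. The definition of $K$ gives $A=\{E,S\}+H$. Since $S^2=\frac14$, the operator $\{E,S\}$ commutes with $S$. Hence $i\pa_t\gamma=[A,S]$. As $A$ is Hilbert--Schmidt, $\Tr(A\pa_t\gamma)=0$. Therefore
\[
\frac d{dt}\|R\|_X^2=\Tr(A\pa_tR)=-\Tr\big(A\,KV(\pa_t\vp)\big)=\Tr\big(R\,V(\pa_t\vp)\big)=\la\alpha v,\rho[R]\ra .
\]
By \eqref{eq:system}, the other two terms of \eqref{eq:energy} have total derivative $-\la\alpha v,\rho[R]\ra$. So the energy is conserved. It bounds $v$ and $W$, and $\|\vp(t)-\vp(0)\|_2$ grows at most linearly. Thus the solution is global.
\end{proof}

The seminorm $[\vp]$ does not control the size of $\vp$. That control comes from the Pauli principle.

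\begin{lemma}\label{lem:sup}
Every state satisfies $\|\vp\|_*\ls1+\cE_h^{1/2}$.
\end{lemma}

\begin{proof}
Since $0\le\gamma\le1$, the definition of $R$ and \eqref{eq:prod2} give
\[
\|KV(\vp^\flat)\|_{\op}\ls1+\cE_h^{1/2}.
\]
Fix $x_0\in\R$. Take a unit vector $u$ with $\hat u(q,+)=e^{-iqx_0}g(q)$ and $\hat u(q,-)=0$, where $g\in C_c^\infty(-1,1)$ is fixed. Then
\[
\|KV(1)u\|\gtrsim1,\qquad\|\la x-x_0\ra e^{-sE}u\|\ls e^{-s/2}.
\]
Also $|\vp^\flat(x)-\vp^\flat(x_0)|\ls[\vp]|x-x_0|^{1/2}$. By \eqref{eq:K},
\[
\|KV(\vp^\flat)u-\vp^\flat(x_0)KV(1)u\|\ls[\vp].
\]
This bounds $|\vp^\flat(x_0)|$.
\end{proof}

\subsection{High frequencies}
In this subsection and in Section~\ref{sec:approx}, we consider solutions with $0\le h\le h_0$ whose energy is at most $\cE_*$ on the time interval in question. Constants may now depend on $\cE_*$. Lemmas~\ref{lem:product} and~\ref{lem:sup} give
\begin{equation}\label{eq:bounds}
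\|\vp\|_*+\|v\|_2+\|W\|_X+\|F\|_{\HS}\ls1 .
\end{equation}
This bound does not use the equation for $v$. If $h=0$, we apply Lemma~\ref{lem:transport} to differences of the operators $\Pi_NW\Pi_N$. It shows that their densities converge in $L^2_{t,x}$ on bounded time intervals. Hence $\rho_0[W]$ and $\rho_0[R]=\rho_0[W]+b\vp$ are well defined.

Define
\[
w_1(k)=\|(E_p+E_q)^{1/2}W[k,\cdot]\|_{L^2_r},\qquad w_2(k)=\|F[k,\cdot]\|_{L^2_r}.
\]
Both functions are bounded in $L^\infty_tL^2_k$.

\begin{lemma}[Integration by parts in time]\label{lem:parts}
Let $\Sigma_k\subset\{|r|\ge\Omega\}$ be independent of time, with $\Omega=\Omega(k)\ge1$. The contribution of $r\in\Sigma_k$ to $\alpha\widehat{\rho[W]}(k)$ has the form $\pa_tg_1+g_2$, where
\[
|g_1|\ls\Omega^{-1/2}(\Omega+|k|)^{-1/2}w_1,\qquad|g_2|\ls\Omega^{-1/2}w_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:resonance} and \eqref{eq:W},
\[
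\alpha(k)W[k,r]=-\frac{i\pa_tW[k,r]-F[k,r]}{2\ve(r)} .
\]
Insert this into \eqref{eq:kernel}. Since $|\ve(r)|\sim|r|$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:symbols}(i) give both bounds. When $h=0$, they hold uniformly with the cutoff $\Pi_N$ and pass to the limit.
\end{proof}

The factor $\alpha(k)$ cancels the degeneracy of $\lambda-\lambda'$ at $k=\pm\pi/h$. The estimate therefore includes the acoustic modes of the chain.

\begin{proposition}[High-frequency bound]\label{prop:tail}
For $M\ge4$,
\[
\tau_M(U(t))\ls\tau_M(U(0))+\la t\ra M^{-1/4}.
\]
\end{proposition}

\begin{proof}
For $|k|>M$, apply Lemma~\ref{lem:parts} to the region $|r|\ge|k|^{1/2}$. By Lemma~\ref{lem:symbols}(i), the complementary region contributes at most $C|k|^{-1/4}w_1$. Thus
\[
\alpha\widehat{\rho[W]}=\pa_tg_1+g_3,\qquad|g_1|\ls|k|^{-3/4}w_1,\qquad|g_3|\ls|k|^{-1/4}(w_1+w_2).
\]
With $z=\hat v+g_1/\mu$, we obtain
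\[
\pa_t\hat\vp=\alpha z-\alpha g_1/\mu,\qquad\mu\pa_tz=-\alpha\widetilde L\hat\vp-g_3 .
\]
The homogeneous system preserves $\mu|z|^2+\widetilde L|\hat\vp|^2$ at each $k$. On $|k|>M$, we have $\widetilde L\sim\log(1+k^2)$ and
\[
\|\widetilde L^{1/2}g_1\|_2+\|g_3\|_2\ls M^{-1/4}.
\]
Duhamel's formula proves the claim.
\end{proof}

\section{Lattice approximation of initial states}\label{sec:recovery}

Truncating a projection does not produce a projection. We restore this constraint by spectral calculus.

\begin{lemma}\label{lem:recovery}
Every continuum state is a limit, for $d_X$, of lattice states as $h\to0$. Moreover, a real $\vp\in L^2+L^\infty$ with $[\vp]<\infty$ belongs to a continuum state if and only if $(\vp^\flat)^2-1\in L^2$.
\end{lemma}

\begin{proof}
For self-adjoint $R$, put
\[
S=KH(\vp)+R,\qquad\cQ_h(\vp,R)=E^{1/2}(S^2-\tfrac14).
\]
The projection $\gamma'=\mathbf 1_{S>0}$ satisfies $\gamma'-\frac12-S=(\frac14-S^2)g(S)$, where $g$ is a real function with $|g|\le2$. Hence
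\begin{equation}\label{eq:round}
\|\gamma'-\tfrac12-KH(\vp)-R\|_X\le2\|\cQ_h(\vp,R)\|_{\HS}.
\end{equation}
Since $(KD)^2+(KV(1))^2=\frac14$, we also have
\begin{equation}\label{eq:square}
S^2-\tfrac14=(KV(\vp))^2-(KV(1))^2+\{KD,KV(\vp)\}+\{KH(\vp),R\}+R^2 .
\end{equation}

\noindent\textbf{Step 1. Continuity in the continuum.}
We claim that, when $\|\vp\|_*$, $\|\vp'\|_*$, $\|R\|_X$, and $\|R'\|_X$ are bounded,
\begin{equation}\label{eq:Q-Lip}
\|\cQ_0(\vp,R)-\cQ_0(\vp',R')\|_{\HS}\ls\|\vp-\vp'\|_{\log}+\|R-R'\|_X .
\end{equation}
By Lemma~\ref{lem:symbols}(ii), the term $\{KD,KV(\vp)\}$ has the same kernel majorant as $T(\vp)$. It therefore obeys the bound for $T$ in \eqref{eq:prod2}.

Next, consider the operators
\[
A_1(\vp)=E^{1/2}KV(\vp)E^{-1/4},\qquad A_2(\vp)=E^{1/4}KV(\vp).
\]
Their kernels are bounded by $C|\hat\vp(k)|\la q\ra^{-3/4}$ and $C|\hat\vp(k)|\la p\ra^{-3/4}$, respectively. Thus $\|A_j(\chi)\|_{\HS}\ls\|\chi\|_2$. Formula \eqref{eq:K} gives $\|A_j(\vp^\flat)\|_{\op}\ls\|\vp^\flat\|_\infty$. Now write
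\[
E^{1/2}KV(\vp)\,KV(\chi)=A_1(\vp)A_2(\chi),\qquad E^{1/2}KV(\vp)\,R=A_1(\vp)E^{1/4}R .
\]
These identities, also with $\vp$ and $\chi$ interchanged, control the differences of the corresponding terms in \eqref{eq:square}. In the remaining terms, $E^{1/2}$ falls on $R$, because it commutes with $KD$. This proves \eqref{eq:Q-Lip}.

\noindent\textbf{Step 2. Band-limited data.}
Fix a bounded band-limited $\psi$ with $\pa_x\psi\in L^2$, and a self-adjoint Hilbert--Schmidt operator $R'$ with bounded momenta. For $V=V(\psi)$, write
\[
-KV=\tfrac12E^{-1}V+Y=\tfrac12VE^{-1}+Y^* .
\]
The kernel of $Y$ is bounded by $C_\psi|k\hat\psi(k)|\la r\ra^{-2}$. Multiplying the two expressions and using \eqref{eq:square}, we obtain
\begin{equation}\label{eq:Q-split}
\cQ_h(\psi,R')=\tfrac14E^{-1/2}\big(V(\psi)^2-V(1)^2\big)E^{-1}+\mathcal R_h .
\end{equation}
Every term of $\mathcal R_h$ is the product of a bounded operator and one of
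\[
E^{1/2}Y,\qquad Y^*,\qquad E^{1/2}\{KD,KV\},\qquad R' ,
\]
or is $E^{1/2}R'$ times a bounded operator. These listed factors converge in Hilbert--Schmidt norm as $h\to0$, by dominated convergence. The bounded factors are uniformly bounded and converge strongly, together with their adjoints. Hence $\mathcal R_h\to\mathcal R_0$ in Hilbert--Schmidt norm.

At $h=0$, we have $V(\psi)^2-V(1)^2=\psi^2-1$. Since this function is band-limited, \eqref{eq:Q-split} shows that $\cQ_0(\psi,R')$ is Hilbert--Schmidt exactly when $\psi^2-1\in L^2$. Suppose that this holds. On the lattice,
\[
4(V(\psi)^2u)_n=\psi_n\psi_{n+1}u_{n+2}+(\psi_n^2+\psi_{n-1}^2)u_n+\psi_{n-1}\psi_{n-2}u_{n-2}.
\]
After subtracting $1$, each product of two values of $\psi$ converges in $L^2$ to $\psi^2-1$, with spectrum in a fixed interval. The shift by two sites has symbol $e^{2ihq}$, which tends to $1$ near both Fermi points. The weights in \eqref{eq:Q-split} contribute the square-integrable factor $\la q\ra^{-3/2}$. It follows that
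\begin{equation}\label{eq:Q-limit}
\|\cQ_h(\psi,R')-\cQ_0(\psi,R')\|_{\HS}\to0 .
\end{equation}

\noindent\textbf{Step 3. Conclusion.}
For a continuum state, $\cQ_0(\vp,R)=0$. Set $\psi=\vp-P_{>M}\vp$ and $R'=\Pi_MR\Pi_M$. By \eqref{eq:Q-Lip}, $\cQ_0(\psi,R')$ is Hilbert--Schmidt and tends to zero as $M\to\infty$. By \eqref{eq:Q-limit}, we may choose $M=M(h)\to\infty$ so slowly that $\cQ_h(\psi,R')\to0$. Take the fields $\psi$ and $v-P_{>M}v$, together with the projection in \eqref{eq:round}. These are the required lattice states.

For the last assertion, \eqref{eq:Q-Lip} and Step 2 show that $\cQ_0(\vp,R)$ is Hilbert--Schmidt if and only if $(\vp^\flat)^2-1\in L^2$. This proves necessity. Sufficiency follows from \eqref{eq:round} with $R=0$.
\end{proof}

\section{TLM approximation and global extension}\label{sec:approx}

Fix $M\ge4$, and set $\Lambda=M^{3/2}$, $\Pi=\Pi_\Lambda$, and $P=1-P_{>M}$.

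\subsection{Reduction to a frequency-localized system}
We consider triples $(\psi,u,Z)$ with $\psi=P\psi$ and $u=Pu$ real, and $Z=\Pi Z\Pi$ self-adjoint, that satisfy
\begin{equation}\label{eq:aux}
\left\{\begin{aligned}
\pa_t\psi&=u+e_1,\\
\mu\pa_tu&=-\widetilde L_0\psi-P\rho_0[Z]+e_2+\pa_te_3,\\
i\pa_tZ&=[D_0,Z]+\Pi\big([V_0(\psi),Z]+\cN_0(\psi)-i\widetilde K_0V_0(u)\big)\Pi+e_4 .
\end{aligned}\right.
\end{equation}
All operators here are those of the continuum. The \emph{error} is
\[
\mathfrak e(t)=\|e_1\|_{\log}+\|e_2\|_2+\|e_3\|_{\log}+\|e_4\|_{\HS}.
\]

\begin{lemma}[Consistency]\label{lem:consistency}
Let $U$ be a solution with $0\le h\le\min\{h_0,M^{-4}\}$. Then $(\psi,u,Z)=(P\vp,Pv,\Pi W\Pi)$ satisfies \eqref{eq:aux} with
\begin{equation}\label{eq:error}
\mathfrak e(t)\ls\tau_M(U(0))+\la t\ra M^{-1/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:aux-bounds}
\|\psi\|_*+\|\pa_t\psi\|_2+\|u\|_2+\|Z\|_X\ls1 .
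\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:aux-bounds} follows from \eqref{eq:bounds}. We also have $\|\psi\|_\infty\ls M^{1/2}$ and $\|\pa_x\psi\|_2\ls M$. In the first equation, $e_1=(\alpha-1)u$ has norm $O(h^2M^3)$.

For the second equation, note that $|k|\le M$ and $\max\{|p|,|q|\}>\Lambda$ imply $|r|\ge\Lambda/2$. Lemma~\ref{lem:parts} gives
\[
\alpha P\big(\rho_h[W]-\rho_h[Z]\big)=\pa_tg_1+g_2,\qquad\|g_1\|_{\log}+\|g_2\|_2\ls\Lambda^{-1/2}.
\]
By \eqref{eq:kernel} and Lemma~\ref{lem:symbols}(iv),
\[
\|P(\alpha\rho_h[Z]-\rho_0[Z])\|_2\ls h^2\Lambda^{5/2},\qquad\|(\alpha\widetilde L_h-\widetilde L_0)\psi\|_2\ls M^{-1/2}.
\]

For the third equation, multiply the equation for $W$ in \eqref{eq:W} by $\Pi$ on both sides. We then make three replacements.

First, replace $\vp$ by $\psi$ and $\alpha v$ by $u$. By Lemma~\ref{lem:product}, the cost is $O(\tau_M(U(t))+h^2M^2)$.

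Second, replace $W$ by $Z$ in $\Pi[V_h(\psi),W]\Pi$. The cost is at most
\[
C\|\psi\|_\infty\|(1-\Pi)W\|_{\HS}\ls M^{1/2}\Lambda^{-1/2}=M^{-1/4}.
\]

Third, replace $h$ by $0$. Every momentum now has modulus at most $\Lambda+2M\le2\Lambda$, so there is no wrapping around $\M_h$. On these momenta, $V_h(\psi)$ is the average of
\[
e^{\pm h\pa_x/2}\,V_0(\psi)\,e^{\pm h\pa_x/2}
\]
over the two signs. By Taylor's formula, it differs from $V_0(\psi)$ by $O(h^2\Lambda^2M^{1/2})$ in operator norm. Lemma~\ref{lem:symbols}(iv) bounds the changes of $[D,Z]$ and $\widetilde KV(u)$ by $Ch^2\Lambda^{7/2}$.

It remains to treat $\cN(\psi)$. Write it as $[V(\psi),T(\psi)]$ plus the integral \eqref{eq:comm}. The kernels of $T(\psi)$ and $[V(\psi),e^{-sE}]$ contain the factor $k\hat\psi(k)$. On the relevant momenta, their Hilbert--Schmidt norms are $O(M\Lambda^{1/2})$ and $O(M\Lambda^{1/2}e^{-s/2})$. By Lemma~\ref{lem:symbols}(iv), their changes satisfy the same bounds multiplied by $h^2\Lambda^3$. The change of $e^{-sE}$ is $O(h^2\Lambda^3e^{-s/2})$ in operator norm. The total cost is therefore at most
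\[
Ch^2\Lambda^{7/2}M^{3/2}\le CM^{-5/4}.
\]
Proposition~\ref{prop:tail} now gives \eqref{eq:error}.
\end{proof}

\subsection{Stability of the frequency-localized system}

\begin{lemma}\label{lem:stability}
Consider two solutions of \eqref{eq:aux} that satisfy \eqref{eq:aux-bounds} and have errors at most $\mathfrak e_*$ between times $0$ and $t$. Denote differences by $\delta$, and put
\[
y=\|\delta\psi\|_{\log}+\|\delta u\|_2+\|\delta Z\|_{\HS}.
\]
Then $y(t)\le Ce^{C|t|}(y(0)+\mathfrak e_*)$, where $C$ is independent of $M$.
\end{lemma}

\begin{proof}
We may assume that $y(0)<\infty$. We treat positive times; negative times are identical. Let $J=[t_0,t_0+\eta]$ with $\eta\le1$, and let $y_J=\sup_Jy$. Write
\[
i\pa_t\delta Z=[D_0,\delta Z]+G .
\]
By Lemma~\ref{lem:product}, every term of $G$ except $\Pi[V_0(\psi_1),\delta Z]\Pi$ has Hilbert--Schmidt norm $O(y+\mathfrak e_*)$.

For the exceptional term, \eqref{eq:aux-bounds} gives
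\[
\|\psi_1^\sharp\|_{L^2_xL^\infty_t}\le\|\psi_1^\sharp(t_0)\|_2+\|\pa_t\psi_1^\sharp\|_{L^1_tL^2_x}\ls1 .
\]
Since $\psi_1^\flat$ is bounded, Lemma~\ref{lem:transport} yields
\[
\|[V_0(\psi_1),\delta Z]\|_{L^2(J;\HS)}\ls y_J+\|\delta Z\|_{L^\infty_xL^2_{t,y}}\ls y_J+\|G\|_{L^1(J;\HS)} .
\]
We apply the Cauchy--Schwarz inequality in time and take $\eta$ small enough to absorb the last term. Using Lemma~\ref{lem:transport} once more, we obtain
\begin{equation}\label{eq:G}
\|G\|_{L^1(J;\HS)}+\|\rho_0[\delta Z]\|_{L^1(J;L^2)}\ls\eta^{1/2}(y_J+\mathfrak e_*).
\end{equation}
The first term controls the growth of $\|\delta Z\|_{\HS}$.

For the fields, set $z=\delta u-\delta e_3/\mu$. Then
\[
\pa_t\delta\psi=z+\delta e_1+\delta e_3/\mu,\qquad\mu\pa_tz=-\widetilde L_0\delta\psi-P\rho_0[\delta Z]+\delta e_2 .
\]
The quantity $\mu\|z\|_2^2+\la\delta\psi,(1+\widetilde L_0)\delta\psi\ra$ is equivalent to $\|z\|_2^2+\|\delta\psi\|_{\log}^2$. Its energy estimate and \eqref{eq:G} give
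\[
y_J\le C\big(y(t_0)+\mathfrak e_*+\eta^{1/2}y_J\big).
\]
Fix $\eta$ so that the last term is absorbed. This choice depends only on the bound in \eqref{eq:aux-bounds}, so the estimate can be iterated.
\end{proof}

\begin{proposition}[Comparison]\label{prop:comparison}
Let $U$ and $U'$ be solutions with spacings $h,h'\in[0,\min\{h_0,M^{-4}\}]$ and energies at most $\cE_*$ between times $0$ and $t$. Then
\begin{equation}\label{eq:comparison}
d(U(t),U'(t))\le K_0e^{K_0|t|}\Big(d(U(0),U'(0))+\tau_M(U'(0))+M^{-1/4}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:prod2}, \eqref{eq:bounds}, and the last part of the proof of Lemma~\ref{lem:consistency},
\[
\|\vp-\psi\|_{\log}+\|v-u\|_2+\|R-Z-\Pi T_0(\psi)\Pi\|_{\HS}\ls\tau_M(U)+M^{-1/4}.
\]
The same bound holds for $U'$. Since $\|T_0(\delta\psi)\|_{\HS}\ls[\delta\psi]$, the quantities $d$ and $y$ control each other up to these errors. Also,
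\[
\tau_M(U(0))\le\tau_M(U'(0))+d(U(0),U'(0)).
\]
Now combine Proposition~\ref{prop:tail} with Lemmas~\ref{lem:consistency} and~\ref{lem:stability}.
\end{proof}

\subsection{Global extension}

\begin{proof}[Proof of Theorem~\ref{thm:TLM}]
Uniqueness follows from \eqref{eq:comparison} with $h=h'=0$, by letting $M\to\infty$.

For existence, take lattice approximations of $U(0)$ from Lemma~\ref{lem:recovery}. Their energies converge to $\cE_0(U(0))$, by Lemma~\ref{lem:symbols} and dominated convergence. Let $U_h$ be the global solutions given by Proposition~\ref{prop:lattice}. In \eqref{eq:comparison}, first let $h,h'\to0$ and then $M\to\infty$. This shows that $(\vp_h,v_h,R_h)$ is Cauchy for $d$, locally uniformly in time. Denote the limit by $(\vp,v,R)$. Fatou's lemma gives
\begin{equation}\label{eq:energy-ineq}
\cE_0(U(t))\le\cE_0(U(0)),\qquad t\in\R .
\end{equation}

At each time, $K_hH_h(\vp_h)\to K_0H_0(\vp)$ strongly, where $K_0$ here denotes the map $K$ at $h=0$. Indeed, these operators are uniformly bounded. The convergence follows from \eqref{eq:K} for a fixed band-limited field and vectors with bounded momenta, and \eqref{eq:prod2} controls the remainder. Thus $\gamma=\frac12+KH_0(\vp)+R$ is a strong limit of orthogonal projections, and hence is an orthogonal projection.

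To verify the equations, fix $M$ and let $h\to0$ in Lemma~\ref{lem:consistency}, taking weak-$*$ limits of the errors. Then $(P\vp,Pv,\Pi W\Pi)$ satisfies \eqref{eq:aux} and \eqref{eq:error}. Now let $M\to\infty$. The errors vanish. By Lemma~\ref{lem:product} and dominated convergence, the source in the third equation converges to $F$ in $L^1_{\mathrm{loc}}(\R;\HS)$. By Lemma~\ref{lem:transport}, $P\rho_0[\Pi W\Pi]$ converges to $\rho_0[W]$. So $U$ solves \eqref{eq:W}, and therefore \eqref{eq:system}.

We can repeat the construction from the state $U(t)$. By uniqueness, this gives the reverse inequality in \eqref{eq:energy-ineq}, so the energy is conserved. Finally, $\vp$, $v$, and $R$ are continuous for $d$, and hence $\|R\|_X$ is continuous by conservation of energy. Together with weak continuity in $X$, this gives strong continuity in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
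The lattice assertion is Proposition~\ref{prop:lattice}. Both energies are conserved, so \eqref{eq:comparison} holds for all times with the same constant. Taking $M=h^{-1/4}$ gives \eqref{eq:main}.

Lemma~\ref{lem:recovery} provides the initial states in (2). For any such family, the energies converge, and \eqref{eq:main} gives locally uniform convergence for $d$. Let $t_h\to t$. The field parts of the energy converge along this sequence. Conservation of energy therefore implies
\[
\|E_h^{1/2}R_h(t_h)\|_{\HS}\to\|E_0^{1/2}R(t)\|_{\HS}.
\]
These operators also converge weakly, so they converge strongly. On $\M_h$, the ratio $E_0/E_h$ is uniformly bounded and tends pointwise to $1$. Hence $E_0^{1/2}R_h(t_h)\to E_0^{1/2}R(t)$ in Hilbert--Schmidt norm. Since $R$ is continuous in $X$, the convergence is uniform on bounded time intervals.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:symbols}}

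\noindent\textbf{Proof of (i).}
By \eqref{eq:resonance},
\[
E_p+E_q\gtrsim1+\alpha(k)|r|+|c(r)||k|.
\]
If $\alpha(k)\ge\frac12$, the claim follows immediately. Otherwise $|k|\gtrsim h^{-1}\gtrsim\la r\ra$, and the last term suffices.

\smallskip
\noindent\textbf{Proof of (ii).}
The identity $E_p^2-E_q^2=(1-h^2)(\lambda^2-\lambda'^2)$ gives
\begin{equation}\label{eq:theta}
\theta=-(1-h^2)\frac{(\lambda+\lambda')(f(p)+f(q))}{(E_p+E_q)^2}.
\end{equation}
As a function of $\ve$, the symbol $f$ is bounded and odd, with derivative $-1/(2E^3)$. Thus $\theta\ge0$. The average of $E^{-3}$ over the interval with endpoints $\lambda$ and $-\lambda'$ is $O((E_p+E_q)^{-1})$. Hence
\[
|f(p)+f(q)|\ls\min\Big\{1,\frac{|\lambda+\lambda'|}{E_p+E_q}\Big\}.
\]
Together with \eqref{eq:resonance}, this proves the stated inequality. By (i), $c^2\theta\ls|k|(\la r\ra+|k|)^{-2}$, and integration bounds $b$.

\smallskip
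\noindent\textbf{Proof of (iii).}
The integrand in \eqref{eq:L} equals
\[
c(r)^2\,\frac{E(r+\frac k2)+E(r-\frac k2)-2E(r)}{2E(r)(E_p+E_q)}.
\]
Since $|E''|\ls1$, part (i) bounds it by $Ck^2\la r\ra^{-2}$. As $E_h\to E_0$ locally in $C^2$, it follows that $L_h(k)/k^2\to L_0(k)/k^2$ uniformly on bounded sets. The limit is continuous and positive, because $E_0''>0$.

For large $k$, take $h>0$ and use \eqref{eq:B}. By (i), the region $|r|\le\la k\ra$ contributes $O(1)$. On $\la k\ra\le|r|\le\pi/(2h)$, we have $E_p+E_q\sim|r|$ and
\[
\frac{c(r)^2}{E_p+E_q}=\frac1{2|r|}+O\Big(\frac{\la k\ra}{r^2}+h^2|r|\Big).
\]
There are four such intervals, so
\[
B(k)=\frac1\pi\log\frac1{h\la k\ra}+O(1).
\]
Consequently $L_h(k)=\pi^{-1}\log\la k\ra+O(1)$, uniformly in $h$. The same holds for $L_0$ by passing to the limit. The two ranges of $k$ together prove (iii) for small $h_0$.

\smallskip
\noindent\textbf{Proof of (iv).}
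The assertions about $\ve$, $c$, $E$, and $E'=(1-h^2)\ve c/E$ follow from Taylor's formula. For $\theta/k$, use \eqref{eq:theta} and
\[
\lambda+\lambda'=-\frac2h\,c(r)\sin\frac{hk}2 .
\]
The integrand defining $\widetilde L$ is
\[
c(r)^2\Big(\frac1{2E(r)}-\frac1{E_p+E_q}+\theta\Big).
\]
By (i), (ii), and $|E'|\le1$, it is $O(|k|\la r\ra^{-2})$. The region $|r|>\Lambda$ thus contributes $O(|k|/\Lambda)$. On $|r|\le\Lambda$, express the differences of $E$ as integrals of $E'$. The integrands for $h$ and $0$ then differ by $O(|k|h^2\Lambda^3)$. Integration in $r$ completes the proof. \qed

\end{document}
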